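# Siegel's lemma over the maximal cyclotomic extension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hermite constants of a number field, and those of $\overline{\mathbb Q}$, grow linearly with the dimension $n$. We prove that those of $\mathbb Q^{\rm ab}$ are at least a constant times $n^2/(\log n)^3$, and likewise for the maximal cyclotomic extension of any number field. So the discriminant cannot be removed from the Siegel lemma of Bombieri and Vaaler by allowing cyclotomic solutions. We do not decide whether these constants are finite. The proof rests on a bound for the Hilbert function of the points of bounded height at a finite level of a cyclotomic tower, followed by a descent along the tower.

## Introduction and results

Siegel's lemma bounds the height of the smallest solution of a linear system. Its quality depends on the field in which solutions are sought.

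Let $h$ be the absolute logarithmic height with Euclidean norms at the archimedean places, and $h_{\rm W}$ the usual Weil height. The height of a subspace is that of its Plücker vector. For a field $L\subset\overline{\mathbb Q}$, the *Hermite constant* $\gamma_n(L)\in(0,\infty]$ is the least number such that
$$\inf_{y\in V\setminus\{0\}}h(y)\le \frac{h(V)}n+\frac12\log\gamma_n(L)$$
for every $N$ and every subspace $V\subset L^N$ of dimension $n$.

If $L$ is a number field of root discriminant $\delta$, Minkowski's theorem gives $\gamma_n(L)\le n\delta$. Bombieri and Vaaler [BV83] obtain a solution with $h_{\rm W}(y)\le h(V)/n+\frac12\log\delta$. Roy and Thunder [RT96] showed that the discriminant disappears over $\overline{\mathbb Q}$. Zhang's theorem on successive minima even gives $\gamma_n(\overline{\mathbb Q})\le n$, *see* [Zha95], [DP99], and this order of growth is optimal [GR13].

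The intermediate fields were studied by Gaudron and Rémond [GR17], who call $L$ a *Siegel field* when its Hermite constants are finite. Besides number fields and $\overline{\mathbb Q}$, the towers of bounded root discriminant are examples, again with $\gamma_n=O(n)$. In the other direction, they prove that an infinite extension with the Northcott property is not a Siegel field.

The field $\mathbb Q^{\rm ab}$ is covered by neither result: its root discriminant is unbounded, and it contains infinitely many numbers of height zero. Yet linear systems over abelian fields of uncontrolled discriminant occur naturally, for instance in the relative Lehmer problem [AZ00]. Does the bound $\gamma_n=O(n)$ persist when the solutions are required to stay abelian? As far as we know this was open. Our main result gives a negative answer.

For a prime $p$, let $\Omega_p$ be the maximal algebraic extension of $\mathbb Q$ unramified above $p$.

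**Theorem 0.1.** *Let $L$ be a field with $\mathbb Q(\mu_{p^\infty})\subset L\subset\Omega_p(\mu_{p^\infty})$. For all $n$ large enough in terms of $p$,*
$$\gamma_n(L)\ \ge\ \frac{n^2}{10^5\,p\,(\log n)^3}.$$

This applies to $\mathbb Q^{\rm ab}$ with $p=2$. It applies to $K\mathbb Q^{\rm ab}$ for every number field $K$, with $p$ any prime unramified in $K$. In terms of equations, we obtain the following.

**Corollary 0.2.** *For every large $n$ there is a subspace $V\subset(\mathbb Q^{\rm ab})^{2n}$ of dimension $n$ such that every non-zero $y\in V$ satisfies*
$$h_{\rm W}(y)\ \ge\ \frac{h(V)}n+\frac12\log n-\frac32\log\log n-7 .$$

These results stop short of showing that $\mathbb Q^{\rm ab}$ is not a Siegel field. We expect that $\gamma_2(\mathbb Q^{\rm ab})=\infty$, but we do not prove it.

The systems come from twisted heights. A *twist* of rank $n$ over a number field $F$ is a family $A=(A_\sigma)$ in $\mathrm{SL}_n(\mathbb C)$, indexed by the embeddings $\sigma:F\to\mathbb C$, with $A_{\bar\sigma}=\overline{A_\sigma}$. Replacing $\|x\|$ by $\|A_\sigma x\|$ at the archimedean places defines a height $h_A$. If $\rho:\mathrm{SL}_n\to\mathrm{SL}_N$ is a representation defined over $\mathbb Q$, then $\rho(A)$ is a twist of rank $N$.

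**Theorem 0.3.** *Let $n\ge2$, let $\rho$ be as above and let $C>0$. For every prime power $Q=p^m$ large enough in terms of $\rho$ and $C$, there is a twist $A$ over $\mathbb Q(\mu_Q)$ with the following property: every non-zero $y\in\Omega_p(\mu_Q)^N$ with $h_{\rho(A)}(y)\le C$ is $\mathrm{SL}_n$-invariant.*

We call such a twist *$(\rho,C)$-generic*. This is a theorem of Minkowski–Hlawka type over a field of infinite degree, where the points of bounded height can no longer be counted. It also yields new fields that are not Siegel fields.

**Corollary 0.4.** *If $\mathbb Q(\mu_Q)\subset L\subset\Omega_p(\mu_Q)$ for infinitely many prime powers $Q=p^m$, then $\gamma_2(L)=\infty$.*

The primes here may be as sparse as we like, and nothing is assumed at the other primes.

The proof of Theorem 0.1 is indirect: instead of a small vector $x$, we study the spaces spanned by its conjugates. Take a generic twist defined at some level of the cyclotomic tower. By Theorem 0.3, the conjugates of $x$ over that level span the whole space. So at some intermediate level they span a space $W$ of dimension $k$ of order $n/(\log n)^3$. We then compare two inequalities:
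$$\frac12\log n-\frac92\ \le\ \frac{h_A(W)}k\ \le\ h_A(x)-\frac12\log k .$$
The first comes from the genericity of the twist. The second uses the orthonormal integral bases of the tower.

Section I fixes notation and passes from twists to linear systems. Section II proves Theorem 0.3. Sections III and IV establish the two inequalities and complete the proofs.

## I. Generalities

We view $\overline{\mathbb Q}$ inside $\mathbb C$. For a place $v$ of a number field $M$, the absolute value $|\cdot|_v$ extends a standard one of $\mathbb Q$, and $n_v=[M_v:\mathbb Q_v]/[M:\mathbb Q]$. The norm $\|\cdot\|_v$ is Euclidean if $v$ is archimedean and is the maximum norm otherwise.

### I.1. Twisted heights

Let $A$ be a twist over $F$, and let $x\in M^n\setminus\{0\}$ with $M\supset F$. We put $h(x)=\sum_v n_v\log\|x\|_v\ge0$ and
$$h_A(x)=h(x)+\frac1{[M:\mathbb Q]}\sum_{\tau:M\to\mathbb C}\log\frac{\|A_\tau\,\tau x\|}{\|\tau x\|},\tag{I.1}$$
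where $A_\tau=A_{\tau|F}$. This depends only on the line through $x$, and it is invariant under $\mathrm{Gal}(\overline{\mathbb Q}/F)$.

If $W$ has basis $w_1,\dots,w_k$, then $h_A(W)$ is the height of $w_1\wedge\dots\wedge w_k$ for the twist $\wedge^kA$. Hadamard's inequality gives
$$h_A(W)\le h_A(w_1)+\dots+h_A(w_k).\tag{I.2}$$

**Lemma I.1.** *Let $A$ be a twist over $F\subset L$ such that $h_A\ge b$ on $L^n\setminus\{0\}$. For every $\varepsilon>0$ there is a subspace $V\subset L^{2n}$ of dimension $n$ with $h(y)\ge h(V)/n+b-\varepsilon$ for all non-zero $y\in V$. In particular $\gamma_n(L)\ge e^{2b}$.*

*Proof.* Since $\mathcal O_F$ is a lattice in $F\otimes\mathbb R$, for $t\to\infty$ there are matrices $B_t$ over $\mathcal O_F$ with $\sigma(B_t)=tA_\sigma+O(1)$ for all $\sigma$. Let $V=\{(x,B_tx):x\in L^n\}$.

At a finite place, $(x,B_tx)$ has the same norm as $x$, and the Plücker vector of the natural basis of $V$ has norm $1$. At an embedding $\tau$ these two norms are $t\|A_\tau\tau x\|(1+O(1/t))$ and $t^n(1+O(1/t))$, uniformly in $x$. Hence $h(x,B_tx)-h(V)/n=h_A(x)+O(1/t)$. ∎

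### I.2. Hermitian bundles

We refer to [Bos96, Appendix A] for hermitian vector bundles over the ring of integers of a number field $M_0$. We divide their Arakelov degree by $[M_0:\mathbb Q]$, and the slope is the degree divided by the rank. We use two standard facts.

**(a)** If $f:E\to E'$ is an injective map between bundles of the same rank $k$, then
$$\deg E\le\deg E'+\max_\sigma\log\|\wedge^kf\|_\sigma .$$

**(b)** Among the non-zero submodules of a bundle the slope attains a maximum, and there is a unique largest submodule attaining it (Stuhler, Grayson [Gra84]). This submodule is therefore stable under every isometric automorphism.

If $F\subset M_0$ and $W\subset M_0^n$, the module $W\cap\mathcal O_{M_0}^n$ with the norms $\|A_\sigma\cdot\|$ has degree $-h_A(W)$. Its dual has degree $h_A(W)$.

### I.3. Cyclotomic towers

Let $\zeta$ be a root of unity of order $Q=p^m$ and let $K\subset\Omega_p$ be a number field. The discriminants of $K$ and $\mathbb Q(\zeta)$ are coprime. So these fields are linearly disjoint, and $\mathcal O_{K(\zeta)}=\mathcal O_K[\zeta]$.

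We put $G=(\mathbb Z/Q)^\times$ and $d=\#G\ge Q/2$. For $a\in G$, we write $\sigma_a$ for the automorphism of $\Omega_p(\zeta)$ that fixes $\Omega_p$ and sends $\zeta$ to $\zeta^a$.

## II. Points of bounded height at a finite level

### II.1. A bound for the Hilbert function

For $y\in\Omega_p(\zeta)^N$ put
$$\Psi(y)=\bigotimes_{a\in G}\sigma_a y\ \in(\mathbb C^N)^{\otimes d}.$$
The dimension of the span of a family of such vectors is the Hilbert function, in multidegree $(1,\dots,1)$, of the corresponding subset of $(\mathbb P^{N-1})^d$.

**Proposition II.1.** *Let $N\ge1$, $T\ge0$ and $\theta>0$. If $Q$ is large enough in terms of $N,T,\theta$, the vectors $\Psi(y)$ with $h(y)\le T$ span a space of dimension at most $e^{\theta d}$.*

The proof is a $p$-adic determinant argument in the manner of Heath-Brown [HB02]. The divisibility comes from congruences between conjugates, as in [AD00].

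*Proof.* For $0\le j<d$ put $\Pi_j(X)=\prod_{i=0}^{j-1}(X-\zeta^i)$. Gaussian binomial coefficients are polynomials with integer coefficients, so $\Pi_j(\zeta^a)$ is divisible by $\prod_{i=1}^j(\zeta^i-1)$.

For $v\mid p$ and $0<i<Q$ we have $-\log|\zeta^i-1|_v=p^{\operatorname{ord}_p i}(\log p)/d$. Moreover, for $j\ge 1$,
$$\sum_{i=1}^jp^{\operatorname{ord}_p i}=\sum_{l\ge0}\varphi(p^l)\Big\lfloor\frac j{p^l}\Big\rfloor\ge\frac j4\cdot\frac{\log j}{\log p},$$
because each term with $p^l\le j$ is at least $j/4$. Therefore
$$|\Pi_j(\zeta^a)|_v\le\exp\Big(-\frac{j\log j}{4d}\Big)\qquad(1\le j<d,\ v\mid p).\tag{II.1}$$

Suppose that $\Psi(y_1),\dots,\Psi(y_r)$ are linearly independent, with $h(y_i)\le T$. The $y_i$ are defined over $K(\zeta)$ for some number field $K\subset\Omega_p$. Rescale them so that $\|y_i\|_v=1$ for all $v\mid p$. Let $\Delta$ be a non-zero $r\times r$ minor of the matrix of the $\Psi(y_i)$. At every place,
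$$|\Delta|_v\le\prod_{i=1}^r\prod_{a\in G}\|\sigma_ay_i\|_v.\tag{II.2}$$

We improve this at the places above $p$, where the right side equals $1$. By §I.3, $y_i=f_i(\zeta)$ for a vector $f_i$ of polynomials of degree less than $d$, whose coefficients lie in $K$ and are integral above $p$. Thus
$$\sigma_ay_i=f_i(\zeta^a)=\sum_{j<d}c_{ij}\,\Pi_j(\zeta^a),$$
with vectors $c_{ij}\in K(\zeta)^N$ that are integral above $p$ and independent of $a$. Expanding the tensor product gives
$$\Psi(y_i)=\sum_{\mathfrak m}\mathfrak m(c_{i0},\dots,c_{i,d-1})\,u_{\mathfrak m}.$$
Here $\mathfrak m$ runs over the monomials of degree $d$ in $d$ groups of $N$ variables, and the vectors $u_{\mathfrak m}$ do not depend on $i$.

Fix an integer $J\ge2$. Give the variables of the group of index $j$ the weight $j$ if $j\ge J$, and the weight $0$ otherwise. By (II.1), a monomial of weight greater than $w$ has
$$\|u_{\mathfrak m}\|_v\le\exp\Big(-\frac{w\log J}{4d}\Big)\qquad(v\mid p).$$
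Let $P(w)$ be the number of monomials of weight at most $w$. For every $x>0$,
$$P(w)\le(d+1)^{NJ}e^{xw}\prod_{j\ge1}(1-e^{-jx})^{-N}\le(d+1)^{NJ}\exp\Big(xw+\frac{\pi^2N}{6x}\Big).$$
With $x=\sqrt{N/w}$ this gives $P(w)\le(d+1)^{NJ}e^{3\sqrt{Nw}}$.

Take $w=9(T+1)d^2/\log J$ and suppose that $r\ge2P(w)$. Expand $\Delta$ by multilinearity. A non-zero term involves $r$ distinct monomials, and at least $r/2$ of them have weight greater than $w$. Hence $\log|\Delta|_v\le-\frac98(T+1)rd$ for $v\mid p$. Using (II.2) at the other places, the product formula gives
$$0\le rdT-\tfrac98(T+1)rd,$$
which is absurd. So
$$r<2(d+1)^{NJ}\exp\Big(9d\sqrt{N(T+1)/\log J}\Big).$$
We conclude by choosing first $J$ and then $d$ large. ∎

### II.2. Proof of Theorem 0.3

Write $\mathbb Q^N=U^0\oplus U$, where $U^0$ is the space of invariants and $U$ is its stable complement. We may assume $U\ne0$. For $g\in\mathrm{SL}_n(\mathbb C)$ and $u\neq0$ put
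$$\phi(g,u)=\log\frac{\|\rho(g)u\|}{\|u\|}.$$
The next lemma is a familiar expansion property, compare [EM04].

**Lemma II.2.** *For every $b>0$ there is a compactly supported probability measure $\nu$ on $\mathrm{SL}_n(\mathbb C)$, invariant under complex conjugation, such that $\int\phi(g,u)\,d\nu(g)\ge b$ for all non-zero $u\in U_{\mathbb C}$.*

*Proof.* Let $a_t=\mathrm{diag}(e^t,e^{-t},1,\dots,1)$. It acts diagonalizably on $U_{\mathbb C}$, with eigenvalues $e^{lt}$ for integers $|l|\le I$. Let $\pi_+$ be the projection onto the part where $l>0$.

For $u\ne0$, the orbit $\mathrm{SU}(n)u$ spans a non-trivial representation of $\mathrm{SL}_n$. Its kernel is finite, so $a_1$ acts on it non-trivially, and with determinant $1$. Thus $g\mapsto\pi_+\rho(g)u$ is a non-zero real analytic map on the connected group $\mathrm{SU}(n)$. It vanishes only on a set of Haar measure zero.

By compactness of the unit sphere, there is $\varepsilon>0$ such that, for every unit vector $u$, the set where $\|\pi_+\rho(g)u\|<\varepsilon$ has measure at most $1/(2I+2)$. Outside this set $\phi(a_tg,u)\ge t-c$, and everywhere $\phi(a_tg,u)\ge-It-c$. Here $c$ is independent of $u$ and of $t\ge0$. So the mean over $g\in\mathrm{SU}(n)$ is at least $t/2-c$. Take for $\nu$ the image of Haar measure under $g\mapsto a_tg$, with $t$ large. ∎

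The projection onto $U$ is rational and commutes with $\rho$. It therefore increases twisted heights by at most a constant $c(\rho)\ge0$, independent of $A$. Put $C'=C+c(\rho)$. It suffices to find $A$ such that
$$h_{\rho(A)}(z)>C'\quad\text{for all non-zero }z\in U\otimes\Omega_p(\zeta).$$

Take $\nu$ from Lemma II.2 with $b=C'+3$. We shall choose all the matrices of $A$ in the support of $\nu$. Let $B$ bound $|\phi(g,u)|$ for $g$ in this support. Let $\lambda$ be a common Lipschitz constant of these functions of $u$, for the projective distance
$$\mathrm{dist}(u,u')=\Big(1-\frac{|\langle u,u'\rangle|^2}{\|u\|^2\|u'\|^2}\Big)^{1/2}.$$
Put $T=C'+B$ and fix $\theta>0$ with $\theta<1/(4B^2)$ and $\lambda\sqrt{2\theta}\le1$. By (I.1), we need only consider the set $Z$ of non-zero $z\in U\otimes\Omega_p(\zeta)$ with $h(z)\le T$. Assume that $Q$ is large.

**A small net.** For $z,z'\in Z$ put
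$$c(z,z')=\frac{|\langle\Psi(z),\Psi(z')\rangle|^2}{\|\Psi(z)\|^2\|\Psi(z')\|^2}=\prod_{a\in G}\big(1-\mathrm{dist}(\sigma_az,\sigma_az')^2\big).$$
Consider $r$ elements of $Z$ with $c(z,z')\le e^{-2\theta d}$ for all distinct pairs. Let $\Gamma$ be the Gram matrix of the normalized vectors $\Psi(z)$. Proposition II.1 gives
$$r^2=(\operatorname{tr}\Gamma)^2\le\operatorname{rank}\Gamma\cdot\operatorname{tr}\Gamma^2\le e^{\theta d}(r+r^2e^{-2\theta d}),$$
so $r\le2e^{\theta d}$. Let $Z_0$ be a maximal such family. For each $z\in Z$ there is $z_0\in Z_0$ with $c(z,z_0)>e^{-2\theta d}$. By the Cauchy–Schwarz inequality,
$$\frac1d\sum_{a\in G}\mathrm{dist}(\sigma_az,\sigma_az_0)\le\sqrt{2\theta}.\tag{II.3}$$

**The choice of the twist.** Index the embeddings of $F=\mathbb Q(\zeta)$ by $G$. For $a$ in a set of representatives of $G/\{\pm1\}$, choose the $A_a$ independently with law $\nu$, and put $A_{-a}=\overline{A_a}$. Set
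$$\Phi(z)=\frac1d\sum_{a\in G}\phi(A_a,\sigma_az).$$
For fixed $z$, this is the average of $d/2$ independent variables with values in $[-B,B]$ and means at least $C'+3$. By Hoeffding's inequality [Hoe63], the event $\Phi(z)\le C'+2$ has probability at most $e^{-d/(4B^2)}$.

For large $d$ we have $2e^{\theta d}e^{-d/(4B^2)}<1$. So some choice of $A$ gives $\Phi>C'+2$ on all of $Z_0$. By (II.3), we then have $\Phi>C'+1$ on $Z$.

Finally, let $z\in Z$ be defined over $M=K(\zeta)$, with $K\subset\Omega_p$ finite and Galois over $\mathbb Q$. The embeddings of $M$ are the $\sigma_a\tau$ with $a\in G$ and $\tau\in\mathrm{Gal}(M/F)$. By (I.1), $h_{\rho(A)}(z)-h(z)$ is the average of the numbers $\Phi(\tau z)$. Each $\tau z$ lies in $Z$ and $h(z)\ge0$, so $h_{\rho(A)}(z)>C'$. ∎

*Proof of Corollary 0.4.* Apply Theorem 0.3 to the standard representation of $\mathrm{SL}_2$, which has no non-zero invariant vector. Lemma I.1 gives $\gamma_2(L)\ge e^{2C}$ for every $C$. ∎

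## III. Heights of subspaces for a generic twist

In this section $n$ is larger than an absolute constant. We put
$$s=\Big\lfloor\frac n{\log n}\Big\rfloor,\qquad\kappa=\frac n{5(\log n)^3},$$
and $k$ is an integer with $2\le k\le\kappa$.

### III.1. A lattice of polynomials

Let $\mathcal P$ be the space of rational polynomials in $k$ groups $x_1,\dots,x_k$ of $n$ variables that are homogeneous of degree $n$ in each group. We give it the Bombieri norm. The monomials are orthogonal, and
$$\|x_1^{\alpha_1}\cdots x_k^{\alpha_k}\|^2=\prod_{i=1}^k\frac{\alpha_i!}{n!}.$$
By Cauchy–Schwarz, $|P(x)|\le\|P\|$ when all the $x_i$ are unit vectors.

Let $\mathcal V\subset\mathcal P$ consist of the $P$ such that
$$P(x_1,\dots,x_{k-1},\ t_1x_1+\dots+t_{k-1}x_{k-1}+z)\tag{III.1}$$
has no term of degree less than $n-s$ in $z$. This subspace is stable under $\mathrm{SL}_n$. Let $r=\dim\mathcal V$, and let $\mathcal V_{\mathbb Z}$ be the lattice of its elements with integer coefficients.

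**Lemma III.1.** *We have $r>0$ and*
$$\frac1r\log\operatorname{covol}(\mathcal V_{\mathbb Z})\le-kn\Big(\frac12\log n-2\Big).$$

*Proof.* Put $b(j)=\binom{n-1+j}{j}$, so that $\dim\mathcal P=b(n)^k$. Write the codimension of $\mathcal V$ as $\beta\dim\mathcal P$.

In (III.1), the coefficient of $t_1^{e_1}\cdots t_{k-1}^{e_{k-1}}$ has degree $n+e_i$ in $x_i$ and degree $n-e$ in $z$, where $e=\sum e_i$. It has to vanish when $e>s$. We have $b(n+e_i)\le2^{e_i}b(n)$, and for $s<e\le n$,
$$\frac{2^e\,b(n-e)}{b(n)}=\prod_{i=0}^{e-1}\Big(1-\frac{i-1}{2n-1-i}\Big)\le2\exp\Big(-\frac{s(s-1)}{4n}\Big).$$
Hence
$$\beta\le2(n+1)^{k-1}\exp\Big(-\frac{s(s-1)}{4n}\Big)\le\exp\Big(-\Big(\frac1{20}-o(1)\Big)\frac n{(\log n)^2}\Big).$$
In particular $\beta\le1/\log n$, and $r>0$.

Next we bound the covolume of $\mathcal P_{\mathbb Z}$. Over the $\alpha\in\mathbb N^n$ of sum $n$, the mean of $\binom{\alpha_1}2$ is $\binom{2n-1}{n+1}/\binom{2n-1}{n}\le1$. Since $j!\le2^{\binom j2}$, the mean of $\log\alpha!$ is at most $n\log2$. With $n!\ge(n/e)^n$ we get
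$$\frac{\log\operatorname{covol}(\mathcal P_{\mathbb Z})}{\dim\mathcal P}\le\frac k2(n\log2-\log n!)\le-kn\Big(\frac12\log n-1\Big).$$

The linear forms defining $\mathcal V$ are coefficients of (III.1). On each monomial they take an integer value between $0$ and $k^n$. Their dual norms are thus at most $k^nn^{kn/2}\le n^{kn}$. So the annihilator of $\mathcal V$ in the dual lattice has covolume at most $n^{kn\beta\dim\mathcal P}\le e^{kn\dim\mathcal P}$.

The covolume of $\mathcal V_{\mathbb Z}$ is the product of this covolume and that of $\mathcal P_{\mathbb Z}$. Its logarithm is therefore at most $-kn(\frac12\log n-2)\dim\mathcal P$. This bound is negative and $r\le\dim\mathcal P$, which proves the lemma. ∎

Let $w=(w_1,\dots,w_k)$ be an $n\times k$ matrix of rank $k$, and let $X=(X_{ij})$ be a $k\times k$ matrix of indeterminates. For $P\in\mathcal V$ we have
$$P(wX)=\det(X)^{n-s}\,R_{P,w}(X),$$
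where $R_{P,w}$ is a homogeneous polynomial of degree $ks$. To see this, invert the upper left minor of $X$ of size $k-1$. The last column of $X$ is then a combination of the other columns plus a vector divisible by $\det X$. So (III.1) gives the divisibility after this localization. It holds without localization because $\det X$ is irreducible and prime to that minor.

For an exponent $\mathbf e=(e_{ij})$ of sum $ks$, let $\Lambda_{w,\mathbf e}(P)$ be the coefficient of $X^{\mathbf e}$ in $R_{P,w}$. This is a linear form on $\mathcal V$. Put $e_i=\sum_je_{ij}$ and
$$H_v(w,\mathbf e)=\|w_1\wedge\dots\wedge w_k\|_v^{\,n-s}\prod_{i=1}^k\|w_i\|_v^{e_i}.$$

**Lemma III.2.** *If $v$ is finite and $P\in\mathcal V_{\mathbb Z}$, then $|\Lambda_{w,\mathbf e}(P)|_v\le H_v(w,\mathbf e)$. If $v$ is archimedean and $P\in\mathcal V_{\mathbb C}$, then $|\Lambda_{w,\mathbf e}(P)|\le k^{3ks/2}H_v(w,\mathbf e)\,\|P\|$.*

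*Proof.* Write $w=uY$, where the columns of $u$ form an orthonormal basis of the span of $w$ at $v$. Then $|\det Y|_v=\|w_1\wedge\dots\wedge w_k\|_v$, and the $i$-th column of $Y$ has norm $\|w_i\|_v$. Also
$$R_{P,w}(X)=\det(Y)^{n-s}R_{P,u}(YX).$$

If $v$ is finite, $P(uX)$ has $v$-integral coefficients. By Gauss's lemma so does $R_{P,u}$, and the first bound follows.

If $v$ is archimedean, then $|R_{P,u}|\le\|P\|$ on the unitary group. By the singular value decomposition and the maximum principle, the same bound holds on all matrices of operator norm at most $1$. On the torus $|X_{ij}|=1/\|w_i\|$, each column of $YX$ has norm at most $k$, so $YX$ has operator norm at most $k^{3/2}$. Cauchy's inequality on this torus gives the second bound. ∎

### III.2. The lower bound

The next statement is an analogue, for subspaces, of the absolute Minkowski–Hlawka theorem of [GR13].

**Proposition III.3.** *There are a representation $\rho_n$ of $\mathrm{SL}_n$ and a constant $C_n$ with the following property. Let $A$ be a $(\rho_n,C_n)$-generic twist. Let $W\subset\overline{\mathbb Q}^{\,n}$ have dimension $k$ with $2\le k\le\kappa$, and suppose that $W$ has a basis $w$ with $h_A(w_i)\le\log n$ for all $i$. Then*
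$$h_A(W)\ \ge\ k\Big(\frac12\log n-\frac92\Big).$$

*Proof.* Fix a basis $P_1,\dots,P_r$ of $\mathcal V_{\mathbb Z}$, and use it to identify $\mathcal V^\vee$ with $\mathbb Q^r$. The group $\mathrm{SL}_n$ acts on $\mathcal V^\vee$ by $(\rho(g)\Lambda)(P)=\Lambda(P\circ g)$, so that
$$\rho(g)\Lambda_{w,\mathbf e}=\Lambda_{gw,\mathbf e}.\tag{III.2}$$
Let $\rho_n$ be the direct sum of all the exterior powers of these representations, for all $k$.

Let $F$ be the field of definition of $A$. Let $S\subset\mathcal V^\vee\otimes\overline{\mathbb Q}$ be spanned by the forms $\Lambda_{\tau w,\mathbf e}$, for all $\mathbf e$ and all $\tau\in\mathrm{Gal}(\overline{\mathbb Q}/F)$. We claim that $S$ is the whole space. Put
$$H=(n-s)\,h_A(W)+\tfrac52\,ks\log n .$$
By (I.2), $H\le3n^2\log n$. Apply Lemma III.2 at every place, using (III.2) to account for the twist. It shows that each generator of $S$ has $\rho(A)$-height at most $H+\frac12\log\sum_i\|P_i\|^2$. By (I.2) again, the twisted height of $S$ is at most a constant $C_n$ depending only on $n$.

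Now $S$ is defined over $F$. By genericity its Plücker vector is invariant, so $S$ is stable under $\mathrm{SL}_n$. Since $k<n$, this group acts transitively on the $n\times k$ matrices of rank $k$. So $S$ contains $\Lambda_{w',\mathbf e}$ for every such matrix $w'$. A polynomial annihilated by all these forms vanishes at every $w'$, hence is zero. This proves the claim.

Choose a basis $\Lambda_1,\dots,\Lambda_r$ of $S$ among the generators, and put $\Delta=\det(\Lambda_j(P_i))\ne0$. At the finite places we bound $\Delta$ by Lemma III.2. At an embedding $\sigma$ we may apply $\rho(A_\sigma)$ to all the $\sigma\Lambda_j$ without changing $\sigma\Delta$, because $\det\rho=1$. Hadamard's inequality then gives
$$|\sigma\Delta|\le\operatorname{covol}(\mathcal V_{\mathbb Z})\prod_{j=1}^r\|\rho(A_\sigma)\,\sigma\Lambda_j\|,$$
where the norms are dual to the Bombieri norm. Lemma III.2 bounds these norms as well. The product formula yields
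$$0\le\log\operatorname{covol}(\mathcal V_{\mathbb Z})+rH .$$

By Lemma III.1 and the inequality $s\log n\le n$, we obtain
$$(n-s)\,h_A(W)\ge kn\Big(\frac12\log n-\frac92\Big).$$
The right side is positive for large $n$, and the proposition follows. ∎

## IV. Descent in the cyclotomic tower

Put $L_j=\Omega_p(\mu_{p^j})$.

### IV.1. The span of the conjugates

**Proposition IV.1.** *Let $e\ge j\ge m\ge1$, let $A$ be a twist over $\mathbb Q(\mu_{p^m})$, and let $x\in L_e^n\setminus\{0\}$. Let $W$ be spanned by the conjugates of $x$ over $L_j$, and put $k=\dim W$. Then*
$$h_A(W)\le k\Big(h_A(x)-\frac12\log k\Big).$$

We use Bost's observation that an irreducible group of isometries forces semistability [Bos96].

*Proof.* Let $\xi$ have order $p^e$ and put $D=p^{e-j}$. Choose a number field $K\subset\Omega_p$ such that $x$ is defined over $M=K(\xi)$, and put $M_0=K(\xi^D)$. Then $W$ is defined over $M_0$. By §I.3, the elements $1,\xi,\dots,\xi^{D-1}$ form a basis of $\mathcal O_M$ over $\mathcal O_{M_0}$.

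Let $\mathfrak b$ be the fractional ideal of $M$ generated by the coordinates of $x$. We make it a hermitian bundle of rank $D$ over $\mathcal O_{M_0}$ by setting, for each embedding $\sigma$ of $M_0$,
$$\|b\|_\sigma^2=\frac1D\sum_{\tau\mid\sigma}\frac{|\tau b|^2}{\|A_\sigma\tau x\|^2}.$$

As $\tau$ runs over the extensions of $\sigma$, the number $\tau\xi$ runs over all $D$-th roots of $\sigma(\xi^D)$. So without the denominators, the basis $(\xi^i)$ would be orthonormal and $\mathcal O_M$ would have degree $0$. It follows that
$$\deg\mathfrak b=\frac1{[M_0:\mathbb Q]}\Big(-\log\mathrm N(\mathfrak b)+\sum_{\tau:M\to\mathbb C}\log\|A_\tau\tau x\|\Big)=D\,h_A(x).$$

Multiplication by $\xi$ is an isometric automorphism of $\mathfrak b$. The only non-zero $M_0$-subspace of $M$ that it preserves is $M$ itself. By §I.2(b), every non-zero submodule of $\mathfrak b$ has slope at most $h_A(x)$.

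Let $E$ be the dual of $W\cap\mathcal O_{M_0}^n$, a bundle of degree $h_A(W)$. Each $\ell\in E$ extends to an integral linear form on $\mathcal O_{M_0}^n$, so $\ell(x)\in\mathfrak b$. This defines a map $f:E\to\mathfrak b$, $\ell\mapsto\ell(x)$. It is injective, because a form over $M_0$ that vanishes at $x$ vanishes at all conjugates of $x$.

If $\ell_1,\dots,\ell_k$ is an orthonormal basis of $E_\sigma$, then $\sum_i|\ell_i(\tau x)|^2=\|A_\sigma\tau x\|^2$ for each $\tau\mid\sigma$. Thus $\sum_i\|f(\ell_i)\|_\sigma^2=1$. Hadamard's inequality and the inequality of arithmetic and geometric means give $\|\wedge^kf\|_\sigma\le k^{-k/2}$. By §I.2(a),
$$h_A(W)=\deg E\le\deg f(E)-\frac k2\log k\le k\,h_A(x)-\frac k2\log k.\qquad∎$$

### IV.2. Proof of Theorem 0.1 and Corollary 0.2

Take $n$ large enough for Section III, and such that $\kappa\ge2p$. Put
$$\rho=\rho_n\oplus\bigoplus_{i=1}^{n-1}\wedge^i\mathbb Q^n,\qquad C=\max(C_n,\ n\log n).$$
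For $m$ large, Theorem 0.3 provides a $(\rho,C)$-generic twist $A$ over $\mathbb Q(\mu_{p^m})\subset L$. It is then generic for each summand of $\rho$. We claim that every non-zero $x\in L^n$ satisfies
$$h_A(x)\ \ge\ \frac12\log\frac{n\kappa}p-\frac92.\tag{IV.1}$$

We may assume that $h_A(x)\le\log n$. Choose $e\ge m$ with $x\in L_e^n$. For $m\le j\le e$, let $W_j$ be spanned by the conjugates of $x$ over $L_j$, and put $k_j=\dim W_j$. All these conjugates have the same twisted height as $x$. We have $k_e=1$. For $j>m$ we have $k_{j-1}\le p\,k_j$, since $W_{j-1}$ is the sum of $p$ conjugates of $W_j$.

The space $W_m$ is defined over $L_m$, and $h_A(W_m)\le n\log n$ by (I.2). If $k_m<n$, genericity would make its Plücker vector a non-zero invariant of $\wedge^{k_m}$. There is none, so $k_m=n$.

Let $j$ be the least index with $k_j\le\kappa$. Then $j>m$, and $k_j\ge k_{j-1}/p>\kappa/p\ge2$. Propositions III.3 and IV.1 apply to $W_j$ and give
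$$\frac12\log n-\frac92\le\frac{h_A(W_j)}{k_j}\le h_A(x)-\frac12\log k_j .$$
This proves (IV.1).

Since $5e^9<10^5$, Lemma I.1 now gives a subspace $V\subset L^{2n}$ of dimension $n$ such that
$$h(y)\ge\frac{h(V)}n+\frac12\log\frac{n^2}{10^5\,p\,(\log n)^3}$$
for all non-zero $y\in V$. This proves Theorem 0.1.

For Corollary 0.2, take $L=\mathbb Q^{\rm ab}$ and $p=2$. The stated bound follows from $h_{\rm W}(y)\ge h(y)-\frac12\log(2n)$ and $\frac12\log(4\cdot10^5)<7$. ∎

## References

[AD00] F. Amoroso, R. Dvornicich, *A lower bound for the height in abelian extensions*, J. Number Theory 80 (2000), 260–272.

[AZ00] F. Amoroso, U. Zannier, *A relative Dobrowolski lower bound over abelian extensions*, Ann. Scuola Norm. Sup. Pisa 29 (2000), 711–727.

[Bos96] J.-B. Bost, *Périodes et isogénies des variétés abéliennes sur les corps de nombres*, Séminaire Bourbaki, exp. 795, Astérisque 237 (1996), 115–161.

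[BV83] E. Bombieri, J. Vaaler, *On Siegel's lemma*, Invent. Math. 73 (1983), 11–32.

[DP99] S. David, P. Philippon, *Minorations des hauteurs normalisées des sous-variétés des tores*, Ann. Scuola Norm. Sup. Pisa 28 (1999), 489–543.

[EM04] A. Eskin, G. Margulis, *Recurrence properties of random walks on finite volume homogeneous manifolds*, in Random Walks and Geometry, de Gruyter, 2004, 431–444.

[GR13] É. Gaudron, G. Rémond, *Minima, pentes et algèbre tensorielle*, Israel J. Math. 195 (2013), 565–591.

[GR17] É. Gaudron, G. Rémond, *Corps de Siegel*, J. reine angew. Math. 726 (2017), 187–247.

[Gra84] D. Grayson, *Reduction theory using semistability*, Comment. Math. Helv. 59 (1984), 600–634.

[HB02] D. R. Heath-Brown, *The density of rational points on curves and surfaces*, Ann. of Math. 155 (2002), 553–595.

[Hoe63] W. Hoeffding, *Probability inequalities for sums of bounded random variables*, J. Amer. Statist. Assoc. 58 (1963), 13–30.

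[RT96] D. Roy, J. L. Thunder, *An absolute Siegel's lemma*, J. reine angew. Math. 476 (1996), 1–26.

[Zha95] S. Zhang, *Positive line bundles on arithmetic varieties*, J. Amer. Math. Soc. 8 (1995), 187–221.
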